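\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Nonlinear Magnetic Schr\"odinger Equations]{An Elementary Proof of Partial Data
Uniqueness for Nonlinear Magnetic Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lai and Zhou that both potentials
of a nonlinear magnetic Schr\"odinger equation in a bounded domain of $\R^n$, $n\geq2$,
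are determined by Dirichlet and Neumann data on two arbitrary open parts of the boundary.
The density of products of harmonic functions, on which the theorem rests, is proved
along the way by differentiating a Green function in its pole. No complex geometric
optics solutions, Runge approximation or microlocal analysis are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with smooth boundary
and outer unit normal $\nu$. This paper is concerned with the problem
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
(D+A(x,u))^2u+q(x,u)=0&\hbox{in }\Omega,\\
u=f&\hbox{on }\p\Omega,
\end{array}\right.
\end{equation}
where $D=-i\nabla$, and both the magnetic potential $A$ and the electric potential $q$
depend on the solution. One wishes to recover $A$ and $q$ from partial knowledge of the
Dirichlet-to-Neumann (DN) map
\[
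\Lambda_{A,q}(f)=\nu\cdot\big(\nabla u+iA(x,u)u\big)|_{\p\Omega}.
\]

Questions of this kind go back to Calder\'on \cite{Cal}. For linear equations with full
data, see \cite{SU} and, with a magnetic potential, \cite{NSU}. Nonlinear equations are
usually treated by linearizing the boundary map, either once \cite{Isa93} or several
times \cite{KLU,FO,LLLS1}. Higher order linearization led to partial data results for
semilinear equations in \cite{KU1,KU2,LLLS2}, and Lai and Zhou \cite{LZ} used it to prove
partial data uniqueness for \eqref{bvp}. Versions of \eqref{bvp} on manifolds are studied
in \cite{KU3,Ma}.

The proof in \cite{LZ} has two substantial ingredients. The first is the theorem of Dos
Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{FKSU} that products of harmonic
functions with boundary values supported in a given open set span a dense subspace of
$L^1(\Omega)$. It is proved with a Kelvin transform, corrected harmonic exponentials, the
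Segal--Bargmann transform, a variant of Kashiwara's watermelon theorem, and Runge
approximation along a curve. The second separates $A$ from $q$, using the corrected
exponentials again and an $H^1$ Runge theorem from \cite{KU2}.

The density theorem has recently been carried far beyond the Euclidean Laplacian. Busch,
Liimatainen and Uhlmann \cite{BLU} treat analytic backgrounds by analytic WKB
constructions, microlocal analytic continuation and Runge approximation. C\^arstea,
Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} obtain $L^2$ density on smooth manifolds
by continuing mixed Green kernels and estimating them near the diagonal, adapting the
method of \cite{OAI}. Our aim is different: we show that the theorem of \cite{LZ},
including the density theorem behind it, needs only classical facts about harmonic
functions.

\subsection{Setup and strategy}
As in \cite{LZ}, we assume that
\begin{gather}
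z\mapsto A(\cdot,z)\in W^{1,\infty}(\Omega;\C^n)\ \hbox{ and }\
z\mapsto q(\cdot,z)\in L^\infty(\Omega;\C)\ \hbox{ are holomorphic on }\C,\label{hol}\\
A(x,0)=0,\qquad q(x,0)=\p_zq(x,0)=0.\label{van}
\end{gather}
Fix $n<p<\infty$. For small $f\in W^{2-1/p,p}(\p\Omega)$, problem \eqref{bvp} has a
unique small solution in $W^{2,p}(\Omega)$ (Theorem~\ref{thm:wp} in the Appendix), and
this solution defines $\Lambda_{A,q}(f)$. For a nonempty open set
$\Gamma\subset\p\Omega$ we put
\[
\cH_\Gamma=\{v\in C^\infty(\overline\Omega;\C):\ \Delta v=0,\
\supp(v|_{\p\Omega})\subset\Gamma\}.
\]

At the lowest order at which two pairs of potentials differ, equality of the DN maps
produces a measure $\mu$ that annihilates all products of two functions in $\cH_\Gamma$.
The main task is to show that $\mu$ vanishes. Let $G$ be the Green function of a slightly
larger domain. By unique continuation, $\mu$ annihilates $|\nabla_y^kG(\cdot,y)|^2$ for
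every $k$, and for poles $y$ that come arbitrarily close to $\supp\mu$. Let $r$ be the
distance from $y$ to $\supp\mu$, and $d>r$ its distance to the boundary. If $G$ were the
free fundamental solution, $|\nabla^k_yG|^2$ would be a multiple of $|x-y|^{-2\ell}$,
where $\ell=n-2+k$. The maximum principle controls the difference and gives
\[
\int|x-y|^{-2\ell}\,d\mu(x)=O\big((rd)^{-\ell}\big),\qquad \ell\to\infty,
\]
in place of the trivial bound $O(r^{-2\ell})$. This forces $\mu$ to vanish out to
distance $\sqrt{rd}$ from $y$, which is absurd because $\sqrt{rd}>r$. Once this is known,
the singularity of $G$ separates $A$ from $q$ point by point.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with $C^\infty$
boundary, let $\Gamma_1,\Gamma_2\subset\p\Omega$ be nonempty and open, and let
$n<p<\infty$. Let $(A_1,q_1)$ and $(A_2,q_2)$ satisfy \eqref{hol} and \eqref{van}. If
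\[
\Lambda_{A_1,q_1}(f)|_{\Gamma_2}=\Lambda_{A_2,q_2}(f)|_{\Gamma_2}
\]
for all sufficiently small $f\in W^{2-1/p,p}(\p\Omega)$ with $\supp f\subset\Gamma_1$,
then $A_1=A_2$ and $q_1=q_2$ in $\Omega\times\C$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{LZ} with one hypothesis removed. There it is also assumed that
$\nu\cdot\p_z^kA_1(x,0)=\nu\cdot\p_z^kA_2(x,0)$ on $\Gamma_1\cap\Gamma_2$ for all
$k\geq1$, in order to cancel a boundary integral. Our density argument applies to
measures, so that integral does no harm.
\end{remark}

Several ideas below are borrowed. The integral identity of Section~\ref{sec:lin} is that
of \cite{LZ}, with the boundary term retained. Enlarging the domain and continuing a
product of Green functions in its poles is taken from \cite[Section 2]{FKSU}, where the
local-to-global technique is credited to Alessandrini, Isozaki and Uhlmann. For full data,
the passage from products of fundamental solutions to inverse powers of the distance is
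classical and rests on work of M.~Riesz \cite{Rie}; see \cite{Isa90} and
\cite[Section 2]{LS}. We also use the Stieltjes inversion formula, Helgason's device of
differentiating in the center of a sphere \cite[Chapter I, \S2]{Hel}, and the removal of
surplus factors by a positive harmonic function, as in \cite{KU1,LLLS2}.
Lemma~\ref{lem:transport} is \cite[Proposition 3]{LZ}, proved here by the familiar
argument for prescribing jets of harmonic functions; compare \cite{LLS} and
\cite[Lemma 2.1]{Lin}. What we have not found in the literature is the use of all the
derivatives $\nabla^k_yG$ to obtain the moment bound above, and the resulting proof of
density.

Section~\ref{sec:lin} derives the integral identity. Section~\ref{sec:proof} contains the
density argument and the proof of Theorem~\ref{thm:main}. The forward problem is treated
in Appendix~\ref{sec:wp}.

\section{The higher order linearization}\label{sec:lin}

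Write $\|u\|=\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}$ for the norm of
$W^{1,\infty}(\Omega)$. It satisfies $\|uv\|\leq\|u\|\|v\|$, and
$W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ continuously because $p>n$. Dot products
are complex bilinear. The equation in \eqref{bvp} reads $\Delta u=\cN(u)$, where
\[
\cN(u)=D\cdot\big(A(x,u)u\big)+A(x,u)\cdot Du+\big(A(x,u)\cdot A(x,u)\big)u+q(x,u).
\]
By \eqref{hol}, the Taylor series of $A(\cdot,u)$ and $q(\cdot,u)$ in powers of $u$
converge absolutely in $W^{1,\infty}$ and $L^\infty$, respectively. By \eqref{van}, every
term in the resulting series for $\cN(u)$ has degree at least two in $u$. Since
$\|u^k-\tilde u^k\|\leq kt^{k-1}\|u-\tilde u\|$ when $\|u\|,\|\tilde u\|\leq t$, we get
\begin{equation}\label{lip}
\cN(0)=0,\qquad
\|\cN(u)-\cN(\tilde u)\|_{L^\infty}\leq Ct\|u-\tilde u\|
\quad\hbox{for }\|u\|,\|\tilde u\|\leq t\leq1.
\end{equation}
We also recall that for $h\in L^p(\Omega)$ there is a unique $Th\in W^{2,p}(\Omega)$ with
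$\Delta Th=h$ and $Th|_{\p\Omega}=0$, and that $T:L^p\to W^{2,p}$ is bounded
\cite[Theorem 9.15, Lemma 9.17]{GT}.

\begin{proposition}\label{prop:id}
Under the assumptions of Theorem~\ref{thm:main}, suppose that for some $m\geq2$ the
Taylor expansions at $z=0$ have the form
\begin{equation}\label{first}
(A_1-A_2)(x,z)=a(x)z^{m-1}+O(z^m),\qquad (q_1-q_2)(x,z)=b(x)z^m+O(z^{m+1}).
\end{equation}
Set $F=(m+1)a$ and $g=\nabla\cdot a-imb$. Then for all $v\in\cH_{\Gamma_1}$ and
$w\in\cH_{\Gamma_2}$,
\begin{equation}\label{id}
\int_\Omega(F\cdot\nabla w+gw)\,v^m\,dx=\int_{\p\Omega}(\nu\cdot a)\,w\,v^m\,dS.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cN_j$ correspond to $(A_j,q_j)$. Since $A_1\cdot A_1-A_2\cdot A_2=(A_1+A_2)\cdot
(A_1-A_2)=O(z^m)$, it follows from \eqref{first} that, in $L^\infty$ and for
$\|u\|\leq1$,
\[
\cN_1(u)-\cN_2(u)=Q(u)+O(\|u\|^{m+1}),\qquad
Q(u):=D\cdot(au^m)+u^{m-1}a\cdot Du+bu^m.
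\]
For small $\e>0$, let $u_j$ be the small solution for $(A_j,q_j)$ with boundary value
$\e v|_{\p\Omega}$. Then $\|u_j\|=O(\e)$ by Theorem~\ref{thm:wp}, and
$u_j=\e v+T\cN_j(u_j)$. Hence $\|u_j-\e v\|=O(\e^2)$ by \eqref{lip}. Put
\[
E:=\Delta(u_1-u_2)=\big[\cN_1(u_1)-\cN_1(u_2)\big]+\big[\cN_1(u_2)-\cN_2(u_2)\big].
\]
As $u_1-u_2=TE$, the first bracket is $O(\e\|E\|_{L^\infty})$ by \eqref{lip}. The second
is $\e^mQ(v)+O(\e^{m+1})$. Thus $\|E\|_{L^\infty}=O(\e^m)$, and then
$E=\e^mQ(v)+O(\e^{m+1})$ in $L^\infty$.

On $\Gamma_2$, equality of the DN maps gives
\[
\p_\nu(u_1-u_2)=-i\nu\cdot(A_1-A_2)(x,\e v)\,\e v=-i\e^m(\nu\cdot a)v^m+O(\e^{m+1}).
\]
By Green's formula, $\int_\Omega wE\,dx=\int_{\Gamma_2}w\,\p_\nu(u_1-u_2)\,dS$. Dividing
by $\e^m$ and letting $\e\to0$, we obtain
\[
\int_\Omega wQ(v)\,dx=-i\int_{\p\Omega}(\nu\cdot a)wv^m\,dS.
\]
Integrate the term $wD\cdot(av^m)$ by parts. The boundary integrals cancel, and after
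multiplication by $-im$ we are left with
\[
\int_\Omega\big(mv^ma\cdot\nabla w-wa\cdot\nabla(v^m)-imb\,wv^m\big)\,dx=0.
\]
Integrating the middle term by parts gives \eqref{id}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\Gamma\subset\p\Omega$ be nonempty and open. Near a point of $\Gamma$, write
$\Omega$ as the region below a graph, and raise the graph by a small smooth bump. This
gives a bounded connected open set $U\supset\Omega$ with smooth boundary, such that
$V:=U\setminus\overline\Omega$ is nonempty and $U\cap\p\Omega$ lies in a compact subset
of $\Gamma$.

Let $\Phi$ be the radial fundamental solution of $-\Delta$, so that
$\nabla\Phi(x)=-x/(|S^{n-1}||x|^n)$ for every $n\geq2$. The Dirichlet Green function of
$U$ is
\begin{equation}\label{green}
G(x,y)=\Phi(x-y)-H(x,y),\qquad H(x,y)=\int_{\p U}\Phi(\xi-y)\,d\omega_x(\xi),
\end{equation}
where $\omega_x$ is harmonic measure, a probability measure on $\p U$. The function $H$
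is real, smooth on $U\times U$, and harmonic in each variable. Moreover $G(\cdot,y)$ is
smooth on $\overline U\setminus\{y\}$ and vanishes on $\p U$, which contains
$\overline\Omega\setminus U$. Therefore
\begin{equation}\label{adm}
G(\cdot,y)|_{\overline\Omega}\in\cH_\Gamma\qquad\hbox{for }y\in V.
\end{equation}

\subsection{The key lemma}
Put $d(y)=\dist(y,\p U)$. We write $\nabla^k$ for the array of all $n^k$ derivatives
$\p_{i_1}\cdots\p_{i_k}$, and $|\cdot|$ for its Euclidean norm.

\begin{lemma}\label{lem:multipole}
Let $k\geq1$ and $\ell=n-2+k$. There is $c_k>0$ such that for all $x\neq y$ in $U$,
\[
\Big|\,c_k^{-2}|\nabla_y^kG(x,y)|^2-|x-y|^{-2\ell}\Big|
\leq2|x-y|^{-\ell}d(y)^{-\ell}+d(y)^{-2\ell}.
\]
\end{lemma}

\begin{proof}
The function $|\nabla^k\Phi|$ is rotation invariant and homogeneous of degree $-\ell$. It
is not zero, because $\Phi$ is not a polynomial. Hence $|\nabla^k\Phi(x)|=c_k|x|^{-\ell}$
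with $c_k>0$. Since $\omega_x$ is a probability measure, \eqref{green} gives
$|\nabla_y^kH(x,y)|\leq c_kd(y)^{-\ell}$, with the same constant $c_k$. Now expand
$|\nabla_y^k\Phi(x-y)-\nabla_y^kH(x,y)|^2$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\mu$ be a finite complex Borel measure on $\overline\Omega$ such that
$\int v_1v_2\,d\mu=0$ for all $v_1,v_2\in\cH_\Gamma$. Then $\mu|_\Omega=0$.
\end{lemma}

\begin{proof}
The functions in $\cH_\Gamma$ that we shall use are those in \eqref{adm}, and they vanish
on $\overline\Omega\setminus U$. So we discard the part of $\mu$ on that set and regard
$\mu$ as a measure on $U$. Let $K\subset\overline\Omega\cap U$ be its support in $U$.
Suppose that $K\neq\emptyset$, and put $r(y)=\dist(y,K)$.

\medskip\noindent\textbf{Step 1: A moment bound.}
For $y,y'\in U\setminus K$ let
\[
I(y,y')=\int_KG(x,y)G(x,y')\,d\mu(x).
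\]
By \eqref{green}, each $y$-derivative of $G$ is bounded for $x\in K$ and $y$ in a compact
subset of $U\setminus K$. So we may differentiate under the integral, and $I$ is harmonic
in each variable. By \eqref{adm}, $I=0$ on $V\times V$. Let $W$ be a component of
$U\setminus K$ that meets $V$. Unique continuation, first in $y$ and then in $y'$, gives
$I=0$ on $W\times W$. Apply the same derivative $\p_{i_1}\cdots\p_{i_k}$ in $y$ and in
$y'$, set $y'=y$, and sum over the indices. The result is
\begin{equation}\label{squares}
\int_K|\nabla_y^kG(x,y)|^2\,d\mu(x)=0,\qquad y\in W,\quad k\geq1.
\end{equation}

Since $U$ is connected and $W\neq U$, the set $W$ has a boundary point $x_0\in U$, and
necessarily $x_0\in K$. Points $y\in W$ close to $x_0$ therefore satisfy $0<r(y)<d(y)$.
By continuity, there are an open ball $Y\subset W$ and a number $\rho$ such that
\begin{equation}\label{rho}
r(y)<\rho<\sqrt{r(y)d(y)}\qquad\hbox{for all }y\in Y.
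\end{equation}
For $y\in Y$ and $\ell\geq n-1$, Lemma~\ref{lem:multipole} and \eqref{squares} show that
\begin{equation}\label{moment}
M_\ell(y):=\int_K|x-y|^{-2\ell}\,d\mu(x)\quad\hbox{satisfies}\quad
|M_\ell(y)|\leq3\,|\mu|(K)\,\big(r(y)d(y)\big)^{-\ell}.
\end{equation}

\medskip\noindent\textbf{Step 2: Radial test functions.}
Let $\cD$ be the space of $\phi\in C^\infty(\R)$ that vanish on $[\rho^2,\infty)$. We
claim that
\begin{equation}\label{radial}
\int_K\phi(|x-y|^2)\,d\mu(x)=0\qquad\hbox{for all }\phi\in\cD,\ y\in Y.
\end{equation}
Only the values of $\phi$ on $[0,\infty)$ matter, so we may assume
$\supp\phi\subset[-\rho^2,\rho^2]$. Fix $y\in Y$. The function
\[
S(z)=\int_K\frac{d\mu(x)}{|x-y|^2-z}
\]
is holomorphic on $\C\setminus[r(y)^2,\infty)$, and its Taylor series at $0$ is
$\sum_{\ell\geq1}M_\ell(y)z^{\ell-1}$. By \eqref{moment}, this series converges in the
disc $|z|<r(y)d(y)$. Its sum agrees with $S$ on the slit disc, which is connected. By
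\eqref{rho} the disc contains $[-\rho^2,\rho^2]$, so $S(t+i\eta)-S(t-i\eta)\to0$
uniformly on this interval as $\eta\downarrow0$. On the other hand, with the Poisson
kernel $P_\eta(t)=\eta/(\pi(t^2+\eta^2))$,
\[
\frac1{2\pi i}\int_\R\phi(t)\big(S(t+i\eta)-S(t-i\eta)\big)\,dt
=\int_K(P_\eta*\phi)(|x-y|^2)\,d\mu(x).
\]
Since $P_\eta*\phi\to\phi$ uniformly, \eqref{radial} follows.

\medskip\noindent\textbf{Step 3: Moving the center.}
We show that every polynomial $P$ satisfies
\begin{equation}\label{poly}
\int_KP(x)\,\phi(|x-y|^2)\,d\mu(x)=0\qquad\hbox{for all }\phi\in\cD,\ y\in Y.
\end{equation}
The case $P=1$ is \eqref{radial}. Suppose that \eqref{poly} holds for some $P$. Any
$\phi\in\cD$ has a primitive $\psi\in\cD$. Writing \eqref{poly} for $\psi$ and
differentiating in $y_j$, we find
\[
\int_K(x_j-y_j)P(x)\,\phi(|x-y|^2)\,d\mu(x)=0.
\]
So \eqref{poly} holds for $x_jP$, and by induction for all polynomials. By the
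Weierstrass approximation theorem, the measure $\phi(|x-y|^2)\,d\mu(x)$ is zero for every
$\phi\in\cD$. Hence $K$ does not meet the ball $|x-y|<\rho$. This contradicts
$r(y)<\rho$, so $K$ is empty.
\end{proof}

\begin{remark}
Taking $d\mu=h\,dx$ with $h\in L^\infty(\Omega)$ and applying the Hahn--Banach theorem,
one recovers the density theorem \cite[Theorem 1.1]{FKSU}.
\end{remark}

\subsection{Uniqueness of the potentials}
It remains to separate the two coefficients in \eqref{id}.

\begin{lemma}\label{lem:transport}
Let $F\in L^\infty(\Omega;\C^n)$ and $g\in L^\infty(\Omega;\C)$. If for each
$w\in\cH_\Gamma$ we have $F\cdot\nabla w+gw=0$ a.e.\ in $\Omega$, then $F=0$ and $g=0$
a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Apply the hypothesis to the functions \eqref{adm}, with $y$ in a countable dense subset
of $V$. For all $x\in\Omega$ outside a single null set, the function
\[
h_x(y)=F(x)\cdot\nabla_xG(x,y)+g(x)G(x,y)
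\]
vanishes on that subset, and hence on $V$. It is harmonic in the connected set
$U\setminus\{x\}$, so it vanishes there. For any unit vector $\theta\in\R^n$,
\eqref{green} gives
\[
0=\lim_{t\downarrow0}t^{n-1}h_x(x-t\theta)=-F(x)\cdot\theta/|S^{n-1}|.
\]
Thus $F(x)=0$. Then $g(x)G(x,\cdot)\equiv0$, and so $g(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(A_1,q_1)\neq(A_2,q_2)$. By \eqref{hol} and \eqref{van}, there is $m\geq2$
such that \eqref{first} holds with $(a,b)\neq(0,0)$. Let $F$ and $g$ be as in
Proposition~\ref{prop:id}. Fix $w\in\cH_{\Gamma_2}$ and define a measure on
$\overline\Omega$ by
\[
d\mu=(F\cdot\nabla w+gw)\,dx-(\nu\cdot a)w\,dS.
\]
Identity \eqref{id} says that $\int v^m\,d\mu=0$ for all $v\in\cH_{\Gamma_1}$.

Choose $v_0\in\cH_{\Gamma_1}$ with nonnegative, nonzero boundary values. Then $v_0>0$ in
$\Omega$ by the strong maximum principle. Take $v=v_0+sv_1+tv_2$ with
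$v_1,v_2\in\cH_{\Gamma_1}$. The coefficient of $st$ gives
$\int v_1v_2\,v_0^{m-2}\,d\mu=0$. By Lemma~\ref{lem:key} with $\Gamma=\Gamma_1$, the
measure $v_0^{m-2}\mu$ vanishes in $\Omega$, that is,
\[
F\cdot\nabla w+gw=0\qquad\hbox{a.e.\ in }\Omega.
\]
As $w\in\cH_{\Gamma_2}$ was arbitrary, Lemma~\ref{lem:transport} with $\Gamma=\Gamma_2$
yields $F=0$ and $g=0$. Hence $a=0$ and then $b=0$, a contradiction.
\end{proof}

\appendix
\section{Well-posedness for small data}\label{sec:wp}

For completeness we include the usual contraction argument; compare
\cite[Appendix A]{LZ}.

\begin{theorem}\label{thm:wp}
Let $A$ and $q$ satisfy \eqref{hol} and \eqref{van}, and let $n<p<\infty$. There are
$\delta,t_0,C>0$ such that, whenever $\|f\|_{W^{2-1/p,p}(\p\Omega)}<\delta$, problem
\eqref{bvp} has exactly one solution with $\|u\|_{W^{2,p}(\Omega)}\leq t_0$. This
solution satisfies $\|u\|_{W^{2,p}(\Omega)}\leq C\|f\|_{W^{2-1/p,p}(\p\Omega)}$.
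\end{theorem}

\begin{proof}
Let $\tilde f\in W^{2,p}(\Omega)$ be the image of $f$ under a bounded extension operator.
Then $v=\tilde f-T\Delta\tilde f$ is the harmonic extension of $f$, and
$\|v\|_{W^{2,p}}\leq C\|f\|_{W^{2-1/p,p}}$. The solutions of \eqref{bvp} are the fixed
points of $u\mapsto v+T\cN(u)$. By \eqref{lip}, if $t_0$ is small, this map has Lipschitz
constant at most $1/2$ on the closed ball of radius $t_0$ in $W^{2,p}(\Omega)$. It sends
$0$ to $v$, so it preserves the ball once $\|v\|_{W^{2,p}}\leq t_0/2$. It then has a
unique fixed point $u$ in the ball, and
$\|u\|_{W^{2,p}}\leq\|v\|_{W^{2,p}}+\frac12\|u\|_{W^{2,p}}$ gives the estimate.
\end{proof}

\end{document}
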